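\documentclass[onecolumn,aps,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title{Self-similar water waves above two-dimensional seabeds: classification and exact solutions around convex islands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rigid seabeds above which the linear shallow water equations have a non-degenerate self-similar solution $t^{-\alpha}f(\phi(x,y)/t^{\beta})$, with no restriction on the shape of the fronts. These seabeds depend on two arbitrary functions and correspond to the slip-line fields of plane plasticity. The wave height is hypergeometric, and the velocity is explicit for every exponent. A beach with slope $m$ and shoreline curvature $\kappa$ is a front of such a wave, above a seabed covering the whole sea, if and only if the shoreline is connected and $|m'|\le\kappa m$. The seabed is then unique and is given by a Bessel integral. Around an island its depth tends to a constant, and the mean run-up of an arbitrary wave is given exactly by Poisson's formula. Finally, we obtain non-reflecting traveling waves along convex coasts of any shape, and prove that an endless sea of bounded depth carries a bounded undistorted pulse only if its bottom is flat.
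\end{abstract}

\maketitle

\section{Introduction}

The theory of long waves above an uneven bottom underlies the study of tides and tsunamis \cite{stoker,mei}. Its exact solutions explain how waves are amplified near a coast, and they serve as tests for numerical models. The standard examples are the plane beach \cite{cg,synolakis} and the conical island \cite{kanoglu}. For curved shorelines of general shape, asymptotic solutions are available \cite{dnt}.

Much work has been devoted to seabeds which transmit waves without reflection. The profiles $x^{4/3}$ \cite{dps} and $x^4$ \cite{quartic} belong to larger families related to the Klein--Gordon and Euler--Poisson--Darboux equations \cite{grimshaw,melnikov}. Recent extensions cover cylindrical waves \cite{egu} and channels with a current \cite{churilov}. The nonlinear equations have lately been treated by symmetry methods \cite{gungor} and by exact linearization \cite{park}. In all of these works the depth depends on a single Cartesian or radial coordinate. Kaptsov \cite{kaptsov} obtained two-dimensional solutions of $p_{tt}=c^2\Delta p$ by conformal mapping. That method does not preserve the shallow water equation, in which the depth stands inside a divergence.

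Our starting point is the study of Barna, Pocsai and M\'aty\'as \cite{bpm}. They applied the self-similar Ansatz \cite{sedov} with straight fronts to a constant and to a linear seabed. They found the wave height in closed form, the velocity for particular exponents only, and traveling waves which they regarded as almost trivial.

Here the seabed and the shape of the fronts are both unknown, and we find all possibilities (Theorem~\ref{th:class}) together with their velocity fields (Theorem~\ref{th:sol}). The main result is Theorem~\ref{th:coast}. It gives a necessary and sufficient condition on a coast for such a seabed to exist on the whole sea, and it gives the seabed explicitly. The two rigid seabeds of \cite{bpm} are the cases of a straight coast. Theorem~\ref{th:island} shows that around an island the self-similar solutions also govern the averages of waves without any symmetry. Theorems~\ref{th:amp} and \ref{th:trav} treat variable amplitudes and traveling waves.

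Several tools are borrowed. Leaving the similarity variable free is the idea of the direct method \cite{ck}. The analogous questions for a homogeneous medium were studied in \cite{friedlander,putland}. Our seabeds are built from the orthogonal equiareal patterns of plasticity theory \cite{sadowsky,hm}, which are equivalent to Hencky--Prandtl nets \cite{hencky,cs}. The Riemann invariants of these nets, their integration with Bessel functions, and slip-line fields around convex holes are classical \cite{hill}. Global restrictions on the nets, caused by the blow-up of curvature, were studied by Gevirtz \cite{gevirtz}; the mechanism is that of Lax \cite{lax}. We derive what we need from this theory. As far as we know, its connection with water waves and the resulting theorems on seabeds are new.

\section{Theory and Results}

Let $\Omega$ be a connected open set of points $\bx=(x,y)$, and let $l(\bx)>0$ be the smooth depth of the sea. The wave height $\zeta$ and the velocity $\bu=(u,v)$ obey
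\begin{equation}
\zeta_t+\nabla\cdot(l\bu)=0,\qquad \bu_t+G\nabla\zeta=0,
\label{sys}
\end{equation}
where $G$ is the gravitational acceleration. This is the system of \cite{bpm} for a rigid bed, with the depth counted as positive so that the system is hyperbolic. Elimination of $\bu$ gives
\begin{equation}
\zeta_{tt}=\cL\zeta,\qquad \cL\zeta=\nabla\cdot(Gl\nabla\zeta).
\label{wave}
\end{equation}
The height determines the velocity up to a steady flow with $\nabla\cdot(l\bu)=0$.

We use the Ansatz
\begin{equation}
\zeta=t^{-\alpha}f(\eta),\qquad \eta=\frac{\phi(\bx)}{t^{\beta}},\qquad t>0,\quad\beta\neq0,
\label{ansatz}
\end{equation}
where $\phi>0$ is any smooth non-constant function. The shape function $f$ is twice continuously differentiable on an interval $I\subset(0,\infty)$, and (\ref{wave}) is required to hold wherever $\eta\in I$.

We call the solution \emph{non-degenerate} if $f'$ and $\eta f''$ are linearly independent on $I$. This excludes only $f=c_1+c_2\eta^{\mu}$ and $f=c_1+c_2\ln\eta$, which give sums of separated solutions.

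\subsection{The admissible seabed functions}

We call a smooth function $s$ \emph{equiareal} if
\begin{equation}
\nabla s\neq0,\qquad \nabla\cdot\frac{\nabla s}{|\nabla s|^2}=0.
\label{equi}
\end{equation}
Locally this says that $s$ is one of a pair of orthogonal coordinates with unit Jacobian. Simple examples are $x$ and $x^2+y^2$.

\begin{theorem}\label{th:class}
Equation (\ref{wave}) has a non-degenerate solution (\ref{ansatz}) for some $\alpha$ if and only if there are constants $C>0$ and $k\in\mathbb{R}$ with the following property. With
\[
\tau=C\phi^{1/\beta},\qquad s=\frac{\tau^{k+1}}{k+1}\quad(s=\ln\tau\ \text{ if }k=-1),
\]
the function $s$ is equiareal and
\begin{equation}
Gl=\frac{\tau^{2k}}{|\nabla s|^2}.
\label{bed}
\end{equation}
In that case $\zeta=Z(\tau,t)$ solves (\ref{wave}) exactly when
\begin{equation}
Z_{tt}=Z_{\tau\tau}+\frac{k}{\tau}Z_\tau .
\label{epd}
\end{equation}
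\end{theorem}

\begin{proof}
Replacing $\phi$ by $\psi=\phi^{1/\beta}$ and $f(\eta)$ by $f(\eta^\beta)$ preserves non-degeneracy and makes $\beta=1$. Substitution in (\ref{wave}) then gives
\begin{equation}
(\alpha+1+\eta\partial_\eta)(\alpha+\eta\partial_\eta)f
=Gl|\nabla\psi|^2\,f''+\psi\,\cL\psi\,\frac{f'}{\eta}.
\label{subst}
\end{equation}
At each fixed $\bx$ the variable $\eta$ runs through all of $I$ as $t$ varies. The left side does not depend on $\bx$, and $f''$, $f'/\eta$ are independent. Therefore $Gl|\nabla\psi|^2$ and $\psi\cL\psi$ are constant. The first constant is positive because $\psi$ is not constant. Hence a positive multiple $\tau$ of $\psi$ satisfies
\begin{equation}
Gl|\nabla\tau|^2=1,\qquad \cL\tau=\frac{k}{\tau}
\label{iso}
\end{equation}
for some $k$.

Since $\nabla s=\tau^k\nabla\tau$, the first relation in (\ref{iso}) is the same as (\ref{bed}). When it holds,
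\[
\nabla\cdot\frac{\nabla s}{|\nabla s|^2}=\nabla\cdot\left(\tau^{-k}Gl\nabla\tau\right)=\tau^{-k}\Big(\cL\tau-\frac{k}{\tau}\Big).
\]
Thus (\ref{iso}) is equivalent to the condition of the theorem.

Conversely, (\ref{iso}) turns (\ref{wave}) into (\ref{epd}) by the chain rule. For $Z=t^{-\alpha}F(\xi)$ with $\xi=\tau/t$ this becomes
\begin{equation}
(1-\xi^2)F''+\Big(\frac{k}{\xi}-2(\alpha+1)\xi\Big)F'-\alpha(\alpha+1)F=0.
\label{ode}
\end{equation}
Inserting $c_1+c_2\xi^\mu$ or $c_1+c_2\ln\xi$ shows that a non-zero degenerate solution requires $\alpha\in\{0,-1,-2,-3,k-1,k-2\}$. For every other $\alpha$ all non-zero solutions are non-degenerate.
\end{proof}

By (\ref{iso}), $\tau$ is the travel time of the waves. Note that a single self-similar solution already forces the reduction for all exponents $\alpha$.

\subsection{The wave height and the velocity}

In the variable $\xi^2$, Eq.~(\ref{ode}) is the hypergeometric equation with parameters $\frac{\alpha}{2}$, $\frac{\alpha+1}{2}$, $\frac{k+1}{2}$. Behind the front, where $\xi<1$, a basis of solutions is
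\begin{align}
F_1&={}_2F_1\Big(\frac{\alpha}{2},\frac{\alpha+1}{2};\frac{1+k}{2};\xi^2\Big),\label{F1}\\
F_2&=\xi^{1-k}\,{}_2F_1\Big(\frac{\alpha+1-k}{2},\frac{\alpha+2-k}{2};\frac{3-k}{2};\xi^2\Big).\nonumber
\end{align}
For odd integer $k$ one of them is replaced by the standard second solution, and for $\xi>1$ one uses the solutions at infinity \cite{nist}. The velocity follows from any of these.

\begin{theorem}\label{th:sol}
Let the seabed be as in Theorem~\ref{th:class}, and let $\zeta=t^{-\alpha}F(\xi)$ with $F$ solving (\ref{ode}). Put $H=(1-\xi^2)F'-\alpha\xi F$. If $\alpha\ne k$, then (\ref{sys}) holds with
\begin{equation}
\bu=\frac{G}{\alpha-k}\,t^{-\alpha}H(\xi)\,\nabla\tau .
\label{vel}
\end{equation}
If $\alpha=k$, then $B_0=\xi^kH$ is constant, and (\ref{sys}) holds with
\begin{equation}
\bu=G\tau^{-k}\Big[\int\xi^k(kF+\xi F')\,d\xi-B_0\ln t\Big]\nabla\tau .
\label{vel2}
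\end{equation}
\end{theorem}

\begin{proof}
Write $\zeta=Z(\tau,t)$ and $\bu=GY(\tau,t)\nabla\tau$. By (\ref{iso}) the system (\ref{sys}) becomes
\begin{equation}
Y_t=-Z_\tau,\qquad Y_\tau+\frac{k}{\tau}Y=-Z_t .
\label{YZ}
\end{equation}
Let $B=tZ_\tau+\tau Z_t=t^{-\alpha}H$. The functions $Z_\tau$ and $Z_t$ are homogeneous of degree $-\alpha-1$. Euler's identity and (\ref{epd}) therefore give
\[
B_t=(k-\alpha)Z_\tau,\qquad B_\tau+\frac{k}{\tau}B=(k-\alpha)Z_t .
\]
For $\alpha\neq k$ we take $Y=B/(\alpha-k)$. For $\alpha=k$ these identities say that $\tau^kB=B_0$ is constant. Then (\ref{YZ}) reads
\[
d(\tau^kY)=-\tau^k(Z_t\,d\tau+Z_\tau\,dt)=\xi^k(kF+\xi F')\,d\xi-B_0\,\frac{dt}{t},
\]
which is (\ref{vel2}).
\end{proof}

\subsection{The seabed function of a curved coast}

The linear seabed of \cite{bpm} has a similarity variable whose numerator vanishes simply on the shoreline. We now ask which coasts allow this.

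Let $\Omega$ have a non-empty smooth boundary. Each boundary component is a closed curve, or a curve which tends to infinity in both directions. We call $(l,\phi)$ a \emph{coastal pair} if
\begin{itemize}
\item $\phi$ is smooth on $\overline\Omega$ and positive in $\Omega$, with $\phi=0$ and $\nabla\phi\ne0$ on $\partial\Omega$;
\item (\ref{wave}) has a non-degenerate solution (\ref{ansatz}).
\end{itemize}

For a coastal pair, the gradient of the function $s$ in Theorem~\ref{th:class} is a constant multiple of $\phi^{j-1}\nabla\phi$, where $j=(k+1)/\beta$. So (\ref{equi}) becomes
\[
\phi\,\nabla\cdot\frac{\nabla\phi}{|\nabla\phi|^2}=j-1.
\]
The left side vanishes on the coast, hence $j=1$. After multiplying $\phi$ by a positive constant we obtain
\begin{equation}
\phi\ \text{is equiareal},\qquad l=\frac{\phi^{\nu}}{|\nabla\phi|^2},\qquad \nu=2-\frac{2}{\beta},\qquad k=\beta-1,\qquad \tau=\frac{|\beta|}{\sqrt G}\,\phi^{1/\beta}.
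\label{pair}
\end{equation}
Conversely, (\ref{pair}) implies the condition of Theorem~\ref{th:class}. We keep this normalization of $\phi$. The exponent $\nu$ can be any number except $2$.

At a small distance $d$ from the coast, (\ref{pair}) gives
\begin{equation}
l=m\,d^{\nu}\,(1+O(d)),\qquad m=|\nabla\phi|^{\nu-2}\ \text{ on }\partial\Omega.
\label{m}
\end{equation}
For $\nu=0$ the coast is a cliff and $m$ is the depth at its foot. For $\nu=1$ it is a beach and $m$ is its slope.

We identify the plane with $\mathbb{C}$ and parametrize a boundary component by arclength as $\gamma(\sigma)$, $\sigma\in\mathbb{R}$. The orientation is such that $\gamma'=ie^{i\vartheta_0}$, where $e^{i\vartheta_0}$ is the unit normal pointing into the sea. The curvature $\kappa=\vartheta_0'$ is positive where the land is convex. Put
\[
\lambda_0=\frac{\ln m}{2-\nu},\qquad P=\vartheta_0+\lambda_0,\qquad Q=\vartheta_0-\lambda_0 .
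\]
For $p\le\sigma\le q$ define
\begin{gather}
a=P(\sigma)-P(p),\qquad b=Q(q)-Q(\sigma),\qquad D(p,q)=\frac12\int_p^qI_0\big(\sqrt{ab}\,\big)\,d\sigma,\label{D}\\
\vartheta=\frac{P(p)+Q(q)}{2},\qquad \lambda=\frac{P(p)-Q(q)}{2},\label{angles}\\
U=2D_q+Q'(q)D,\qquad V=-2D_p+P'(p)D,\label{UV}
\end{gather}
where $I_0$ is the modified Bessel function.

\begin{theorem}\label{th:coast}
Let $\nu\ne2$, and let $m$ be a smooth positive function on $\partial\Omega$. A coastal pair with the shore behavior (\ref{m}) exists if and only if $\partial\Omega$ is connected and
\begin{equation}
|m'(\sigma)|\le|2-\nu|\,\kappa(\sigma)\,m(\sigma)\quad\text{for all }\sigma .
\label{crit}
\end{equation}
The pair is unique, and is given by
\begin{equation}
\begin{gathered}
x+iy=z(p,q)=\gamma(p)+\frac{1+i}{2}\int_p^qU(p,q')\,e^{i\vartheta(p,q')}\,dq',\\
\phi=e^{-\lambda}D,\qquad l=e^{(2-\nu)\lambda}D^{\nu}.
\end{gathered}
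\label{explicit}
\end{equation}
The map $z$ is a diffeomorphism from $\{q\ge p\}$ onto $\overline\Omega$. For a closed coast of length $\Lambda$, the points $(p,q)$ and $(p+\Lambda,q+\Lambda)$ are identified.
\end{theorem}

\begin{proof}
Condition (\ref{crit}) says that $|\lambda_0'|\le\kappa$, which is the same as $P'\ge0$ and $Q'\ge0$.

\emph{Step 1: characteristic form.} In this step and the next, $\lambda$ and $\vartheta$ denote the functions defined by
\[
\nabla\phi=e^{-\lambda}\bn,\qquad \bn=(\cos\vartheta,\sin\vartheta).
\]
Let $\bn^\perp=(-\sin\vartheta,\cos\vartheta)$. The curl of $e^{-\lambda}\bn$ and the divergence of $e^{\lambda}\bn$ vanish exactly when
\[
\bn\cdot\nabla\vartheta+\bn^\perp\cdot\nabla\lambda=0,\qquad \bn\cdot\nabla\lambda+\bn^\perp\cdot\nabla\vartheta=0 .
\]
With $\be_\pm=(\bn\pm\bn^\perp)/\sqrt2$ and $\partial_\pm=\be_\pm\cdot\nabla$, these are Hencky's relations
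\begin{equation}
\partial_+(\vartheta+\lambda)=0,\qquad \partial_-(\vartheta-\lambda)=0 .
\label{hencky}
\end{equation}
Put $\kappa_\pm=\partial_\pm\vartheta$. Then $\partial_-(\vartheta+\lambda)=2\kappa_-$ and $\partial_+(\vartheta-\lambda)=2\kappa_+$. From $d\be_\pm=\mp\be_\mp\,d\vartheta$ we get $[\partial_+,\partial_-]=\kappa_+\partial_++\kappa_-\partial_-$. Applying this commutator to $\vartheta\pm\lambda$ yields
\begin{equation}
\partial_+\kappa_-=\kappa_-^2,\qquad \partial_-\kappa_+=-\kappa_+^2 .
\label{ricc}
\end{equation}

\emph{Step 2: necessity of (\ref{crit}).} Start an integral curve of $\be_+$ or $\be_-$ on the coast. The function $\phi$ increases along it, so it never comes back to $\partial\Omega$. It has unit speed, so it exists for all positive values of its arclength.

The solutions of (\ref{ricc}) stay finite along these curves only if $\kappa_-\le0$ and $\kappa_+\ge0$ at the starting point. On the coast we have $\vartheta=\vartheta_0$, $\lambda=\lambda_0$ and $d/d\sigma=(\partial_+-\partial_-)/\sqrt2$. Therefore
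\[
P'=-\sqrt2\,\kappa_-\ge0,\qquad Q'=\sqrt2\,\kappa_+\ge0
\]
on every component of $\partial\Omega$.

\emph{Step 3: the formulas solve the equations.} Assume (\ref{crit}) on a component $\Gamma$, and define $\lambda,\vartheta$ by (\ref{angles}). The function
\[
R(a,b)=I_0(\sqrt{ab})=\sum_{n\ge0}\frac{(ab/4)^n}{(n!)^2}
\]
satisfies $R_{ab}=R/4$, $R(0,b)=R(a,0)=1$ and $R_b(0,b)=0$. Differentiation of (\ref{D}) gives
\[
2D_q=1+Q'(q)\int_p^qR_b\,d\sigma,\qquad -2D_p=1+P'(p)\int_p^qR_a\,d\sigma,\qquad D_{pq}=-\frac14P'(p)Q'(q)D .
\]
Since $a,b\ge0$, all these integrands are non-negative. Hence
\begin{equation}
U\ge1,\qquad V\ge1,\qquad U_p=-\tfrac12Q'(q)V,\qquad V_q=\tfrac12P'(p)U ,
\label{lame}
\end{equation}
and $U=V=1$ on the diagonal $p=q$.

The last two identities in (\ref{lame}) are the compatibility condition of
\begin{equation}
z_q=\frac{1+i}{2}\,Ue^{i\vartheta},\qquad z_p=-\frac{1-i}{2}\,Ve^{i\vartheta}.
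\label{dz}
\end{equation}
On the diagonal the right sides add up to $ie^{i\vartheta_0}=\gamma'$. It follows that the function $z$ in (\ref{explicit}) satisfies both equations (\ref{dz}). It is a local diffeomorphism, with $z_q$ along $\be_+$ and $z_p$ along $-\be_-$.

For $\phi=e^{-\lambda}D$ we find
\[
\phi_q=\tfrac12e^{-\lambda}U=e^{-\lambda}\,\bn\cdot z_q,\qquad \phi_p=-\tfrac12e^{-\lambda}V=e^{-\lambda}\,\bn\cdot z_p .
\]
Thus $\nabla\phi=e^{-\lambda}\bn$. The relations (\ref{hencky}) hold because $\vartheta+\lambda=P(p)$ and $\vartheta-\lambda=Q(q)$. So $\phi$ is equiareal. It is positive for $q>p$, and on the diagonal $\phi=0$ and $|\nabla\phi|^{\nu-2}=m$.

\emph{Step 4: the map $z$ covers the sea exactly once.} The curve $\Gamma$ divides the plane into an open sea side $\Omega_\Gamma$ and a closed land side $K$. If $\Gamma$ is closed, then $\kappa\geq0$ forces $P$ and $Q$ to increase by $2\pi$ over a period. In that case $z$, $D$ and $\lambda$ are invariant under $(p,q)\mapsto(p+\Lambda,q+\Lambda)$.

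Let $\mathcal H$ be the half-plane $q\ge p$, taken modulo this shift when $\Gamma$ is closed. Glue $\mathcal H$ to $K$ along $\Gamma$ to obtain a connected surface $\mathcal S$ without boundary. Define $E:\mathcal S\to\mathbb{R}^2$ as the identity on $K$ and as $z$ on $\mathcal H$. On the diagonal $z_q-z_p=e^{i\vartheta_0}$ points into the sea, so $E$ is a local homeomorphism across $\Gamma$ as well.

Give $\mathcal S$ the smooth structure and the flat metric pulled back by $E$. On $\mathcal H$ this metric is
\[
\tfrac12\left(V^2dp^2+U^2dq^2\right)\ge\tfrac12\left(dp^2+dq^2\right).
\]
A path of finite length which eventually stays in $\mathcal H$ therefore converges. Any other path of finite length returns to the closed set $K$ arbitrarily late, and converges to a point of $K$. So $\mathcal S$ is complete.

A local isometry from a complete connected Riemannian manifold to a connected one is a covering map \cite{docarmo}. The plane is simply connected, so $E$ is bijective. Hence $z$ maps $\mathcal H$ diffeomorphically onto $\overline{\Omega_\Gamma}$. This proves existence when $\partial\Omega=\Gamma$.

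\emph{Step 5: uniqueness and connectedness.} Let $(l^*,\phi^*)$ be any coastal pair on $\Omega$ with the given $m$. By Step 2 the construction applies to any component $\Gamma$ of $\partial\Omega$, and $\Omega\subset\Omega_\Gamma$.

Consider a triangle $T=\{p_0\le p\le q\le q_0\}$ with $z(T)\subset\overline\Omega$. Pull back to $T$ the functions $\lambda^*$, $\vartheta^*$ of $\phi^*$, choosing $\vartheta^*=\vartheta_0$ on the diagonal. The differences
\[
\delta_\pm=(\vartheta^*\pm\lambda^*)-(\vartheta\pm\lambda)
\]
vanish there. By (\ref{hencky}) for both solutions,
\[
\partial_q\delta_+=\frac{U}{\sqrt2}(\be_+-\be_+^*)\cdot\nabla(\vartheta^*+\lambda^*),\qquad
\partial_p\delta_-=-\frac{V}{\sqrt2}(\be_--\be_-^*)\cdot\nabla(\vartheta^*-\lambda^*).
\]
Both are bounded on $T$ by a constant times $|\delta_+|+|\delta_-|$. Gronwall's inequality in the variable $q-p$ gives $\delta_\pm=0$. Thus $\phi^*=\phi$ on $z(T)$.

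Suppose that $\Omega\ne\Omega_\Gamma$. Then some triangle contains a point mapped to $\Omega_\Gamma\setminus\Omega$. Such points form a compact subset of the triangle which avoids the diagonal. Choose one with the least value of $q-p$. Its image lies on $\partial\Omega$, and its own triangle is mapped into $\overline\Omega$. At this point $0=\phi^*=\phi>0$, a contradiction. Hence $\partial\Omega=\Gamma$ and $\phi^*=\phi$, and (\ref{pair}) gives $l^*=l$.
\end{proof}

Every convex island or cape is allowed, for instance with constant $m$. A bay, or a second island, is never allowed.

For a straight coast, (\ref{crit}) makes $m$ constant, and then $D=d$ and $l=md^{\nu}$. The constant and the linear seabed of \cite{bpm} are the cases $\nu=0$, $\beta=1$ and $\nu=1$, $\beta=2$. For example, $l=x+y$ and $G=10$ give $\xi^2=(x+y)/(5t^2)$, and (\ref{F1}) is the hypergeometric wave height found there.

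Condition (\ref{crit}) is needed only globally. The function $R$ is entire and $U=V=1$ on the diagonal, so Steps 3 and 5 work near the diagonal, on either side, for arbitrary data. Thus any curve, together with any positive value of $|\nabla s|$ along it, determines a local equiareal function. Up to a sign and an additive constant, all of them arise in this way. The seabeds of Theorem~\ref{th:class} therefore depend on two arbitrary functions of one variable.

\subsection{The seabed function of an island with a beach}

We now take $\nu=1$, so that $\beta=2$, $k=1$ and $\tau=2\sqrt{\phi/G}$. Let the coast $\Gamma$ be closed, with $|m'|\le\kappa m$. Since $\lambda=\ln m(\sigma)-(a+b)/2$, the depth (\ref{explicit}) is a weighted integral of the beach slope:
\begin{equation}
l=\frac12\int_p^qm(\sigma)\,e^{-(a+b)/2}\,I_0\big(\sqrt{ab}\,\big)\,d\sigma .
\label{beach}
\end{equation}
We have $D\ge(q-p)/2$, and $\lambda$ is bounded above. So $\phi\to\infty$ at infinity and the fronts $\phi=r$ are compact. We average over them, with respect to arclength, by
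\[
\langle w\rangle(r)=\frac1M\oint_{\phi=r}\frac{w}{|\nabla\phi|}\,d\sigma,\qquad M=\oint_\Gamma m\,d\sigma .
\]
In linear theory the run-up is the wave height at the shoreline. Thus $\langle\zeta\rangle(0,t)=M^{-1}\oint_\Gamma\zeta\,m\,d\sigma$ is the mean run-up, weighted with the slope.

\begin{theorem}\label{th:island}
(a) Far from the island the depth (\ref{beach}) tends to
\[
l_\infty=\frac1{4\pi}\oint_\Gamma m\,d\sigma .
\]
(b) Let $\zeta$ be any solution of (\ref{wave}) which is twice continuously differentiable on $\overline\Omega\times[0,\infty)$. Let $\zeta=\zeta_0$ and $\zeta_t=\zeta_1$ at $t=0$. Then
\begin{equation}
\langle\zeta\rangle(0,t)=\frac{1}{2\pi Gl_\infty}\left[\frac{\partial}{\partial t}\iint_{\tau<t}\frac{\zeta_0\,dx\,dy}{\sqrt{t^2-\tau^2}}+\iint_{\tau<t}\frac{\zeta_1\,dx\,dy}{\sqrt{t^2-\tau^2}}\right].
\label{runup}
\end{equation}
(c) Suppose also that $\zeta_1=-\nabla\cdot(l\bu_0)$, where $\bu_0\in C^1(\overline\Omega)$, and that $\zeta_0$ and $\bu_0$ have bounded support. Let $\mathcal V=\iint\zeta_0\,dx\,dy$. Then, as $t\to\infty$,
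\begin{equation}
\langle\zeta\rangle=-\frac{\mathcal V}{2\pi Gl_\infty}\,\frac{t}{(t^2-\tau^2)^{3/2}}+O(t^{-3}),
\label{asym}
\end{equation}
uniformly for $\tau\le\theta t$ with any fixed $\theta<1$.
\end{theorem}

The leading term of (\ref{asym}) is the self-similar solution (\ref{F1}) with $\alpha=2$.

\begin{proof}
(a) By Theorem~\ref{th:coast}, $|\bx|\to\infty$ means $q-p\to\infty$. Put
\[
\omega_0=\frac{2\pi}{\Lambda},\qquad N=\omega_0(q-p),\qquad \sigma=\frac{p+q}{2}+\frac{\sqrt N}{\omega_0}\,h .
\]
The functions $P-\omega_0\sigma$ and $Q-\omega_0\sigma$ are periodic. Hence, with uniform error terms,
\[
a=\frac N2+\sqrt N\,h+O(1),\qquad b=\frac N2-\sqrt N\,h+O(1).
\]
Write the kernel of (\ref{beach}), extended by zero outside $[p,q]$, as
\[
\mathcal K=e^{-(\sqrt a-\sqrt b)^2/2}\;e^{-\sqrt{ab}}I_0(\sqrt{ab}).
\]
Since $e^{-X}I_0(X)\sim(2\pi X)^{-1/2}$ as $X\to\infty$, we have $\sqrt N\,\mathcal K\to\pi^{-1/2}e^{-h^2}$ for each $h$.

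For a dominating function we use
\[
e^{-X}I_0(X)\le C(1+X)^{-1/2},\qquad (\sqrt a-\sqrt b)^2\ge\frac{(a-b)^2}{2(a+b)} .
\]
If $|a-b|\le(a+b)/2$, then $ab\ge3(a+b)^2/16$. Otherwise half of the Gaussian exponent already gives a factor $e^{-(a+b)/32}$. In both cases, for large $N$,
\[
\sqrt N\,\mathcal K\le C\sqrt{\frac{N}{a+b}}\,\exp\Big(-\frac{(a-b)^2}{8(a+b)}\Big)\le C'e^{-h^2/8}.
\]
Dominated convergence yields
\[
l=\frac1{2\omega_0\sqrt\pi}\int_{-\infty}^\infty m(\sigma)\,e^{-h^2}\,dh+o(1).
\]
This integral damps the $n$-th Fourier mode of $m$ by the factor $e^{-n^2N/4}$. Only the mean value $M/\Lambda$ survives, so $l\to M/(2\omega_0\Lambda)=M/(4\pi)$.

(b) The field $\bX=\nabla\phi/|\nabla\phi|^2$ has zero divergence, and $l\,\bn=\phi\,\bX/|\nabla\phi|$. Apply the divergence theorem between two fronts to $w\bX$ and to $Gl\nabla w$, and use the coarea formula. This gives
\[
\frac{d}{dr}\langle w\rangle=\langle\bX\cdot\nabla w\rangle,\qquad
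\langle\cL w\rangle=G\frac{d}{dr}\Big(r\langle\bX\cdot\nabla w\rangle\Big).
\]
Hence $Z=\langle\zeta\rangle$ is twice continuously differentiable for $r\ge0$ and satisfies $Z_{tt}=G(rZ_r)_r$. Consequently
\[
\tilde Z(\by,t)=Z\big(G|\by|^2/4,\,t\big),\qquad \by\in\mathbb{R}^2,
\]
is a classical solution of $\tilde Z_{tt}=\Delta\tilde Z$, and $|\by|$ corresponds to $\tau$. Poisson's formula \cite{ch} states that
\begin{equation}
2\pi\tilde Z(\by,t)=\frac{\partial}{\partial t}\int\frac{\tilde Z(\by',0)\,d\by'}{\sqrt{t^2-|\by-\by'|^2}}+\int\frac{\tilde Z_t(\by',0)\,d\by'}{\sqrt{t^2-|\by-\by'|^2}},
\label{poisson}
\end{equation}
with integration over $|\by-\by'|<t$. For any weight $g$ the coarea formula gives
\[
\iint\zeta_0\,g(\tau)\,dx\,dy=M\int\langle\zeta_0\rangle\,g\,dr=Gl_\infty\int\tilde Z(\by',0)\,g(|\by'|)\,d\by',
\]
and likewise for $\zeta_1$. Setting $\by=0$ in (\ref{poisson}) proves (\ref{runup}).

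(c) For $|\by|\le\theta t$ and bounded $\by'$, expand the kernel of (\ref{poisson}) in $\by'$. The linear term integrates to zero because the data are radial. The remainder and its time derivative are $O(t^{-3})$. In the term of order zero, $\iint\zeta_1\,dx\,dy=0$ because $l$ vanishes on the coast. What remains is (\ref{asym}).
\end{proof}

Some islands are elementary. Take a constant slope $m$ and a coast whose radius of curvature is $R_0(1+\epsilon\cos n\vartheta_0)$, with an integer $n\ge2$ and $|\epsilon|<1$. Put $\omega=\sqrt{n^2-1}$ and $\chi=\ln m-\lambda\ge0$. In the variables $(\chi,\vartheta)$, Eqs.~(\ref{D}) and (\ref{dz}) become
\[
D=\frac{R_0}{2}\int_{-\chi}^{\chi}I_0\big(\sqrt{\chi^2-h^2}\,\big)\big(1+\epsilon\cos n(\vartheta+h)\big)\,dh,\qquad z_\chi=(D+D_\chi+iD_\vartheta)\,e^{i\vartheta}.
\]
Integration gives
\begin{align*}
D&=R_0\Big(\sinh\chi+\epsilon\,\frac{\sin\omega\chi}{\omega}\cos n\vartheta\Big),\qquad l=me^{-\chi}D,\qquad \tau^2=\frac{4e^{\chi}D}{Gm},\\
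x+iy&=R_0e^{i\vartheta}\Big[e^{\chi}+\epsilon\Big(\frac{\sin\omega\chi}{\omega}-\frac{\cos\omega\chi}{\omega^2}\Big)\cos n\vartheta+\frac{i\epsilon n}{\omega^2}\cos\omega\chi\,\sin n\vartheta\Big].
\end{align*}
For $\epsilon=0$ this is the circular island with $l=\frac12mR_0(1-R_0^2/|\bx|^2)$. For $\epsilon\ne0$ the seabed has no continuous symmetry, and its depth still tends to $mR_0/2$.

A complex shift of time removes the singularity at the front. Above every seabed (\ref{beach}), the solution with $\alpha=2$ yields the smooth wave
\[
\zeta=\operatorname{Re}\frac{t_0^2\,(t_0+it)}{\left[(t_0+it)^2+\tau^2\right]^{3/2}},\qquad t_0>0,
\]
whose profile is familiar from the plane beach \cite{cg}. Its run-up is $t_0^2(t_0^2-t^2)/(t_0^2+t^2)^2$ at every point of the coast.

One might hope to escape condition (\ref{crit}) by allowing a variable amplitude in (\ref{ansatz}). For a sea of bounded depth this is not possible.

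\begin{theorem}\label{th:amp}
Let $l$ be smooth and bounded on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. Let $\phi$ be smooth on $\overline\Omega$, positive in $\Omega$ and zero on $\partial\Omega$. Let $\beta>0$, and let $f$, $\eta f'$, $\eta^2f''$ be linearly independent. If $A(\bx)\,t^{-\alpha}f(\phi/t^\beta)$ solves (\ref{wave}), with $A$ smooth and positive on $\overline\Omega$, then $A$ is constant.
\end{theorem}

\begin{proof}
Pass to $\psi=\phi^{1/\beta}$ as in Theorem~\ref{th:class}. In (\ref{subst}) the coefficient of $f'/\eta$ changes, and the right side gains the term $(\psi^2\cL A/A)\,f/\eta^2$. By linear independence $\psi^2\cL A/A$ is constant. It tends to zero at the coast, so $\cL A=0$.

Let $w_N$ equal $1$ for $|\bx|\le N$, equal $2-\ln|\bx|/\ln N$ for $N\le|\bx|\le N^2$, and vanish beyond. Then $\iint|\nabla w_N|^2=2\pi/\ln N$. Multiply $\cL A=0$ by $w_N^2/A$ and integrate by parts. There is no boundary term, because $l=0$ on the coast. The Cauchy--Schwarz inequality gives
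\[
\iint l\,w_N^2|\nabla\ln A|^2\le4\iint l\,|\nabla w_N|^2 .
\]
The right side tends to zero as $N\to\infty$, so $\nabla A=0$.
\end{proof}

\subsection{Traveling wave analysis}

We finally consider undistorted waves \cite{ch,friedlander},
\begin{equation}
\zeta=A(\bx)\,W\big(t-\tau(\bx)\big),\qquad t\in\mathbb{R},
\label{tw}
\end{equation}
with smooth real $A$ and $\tau$. We assume that $W$, $W'$, $W''$ are linearly independent. This holds for every smooth non-zero pulse of finite duration.

\begin{theorem}\label{th:trav}
(a) The wave (\ref{tw}) with $A=1$ solves (\ref{wave}) if and only if $\tau$ is equiareal and $Gl=|\nabla\tau|^{-2}$. Then every profile $W$ gives a solution, with $\bu=GW(t-\tau)\nabla\tau$.

(b) Let $\Omega=\mathbb{R}^2$ and let $l$ be bounded. If (\ref{tw}) solves (\ref{wave}) with a bounded $A\not\equiv0$, then $l$ and $A$ are constant and the fronts are parallel lines.
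\end{theorem}

\begin{proof}
Substitution gives
\[
\zeta_{tt}-\cL\zeta=A\left(1-Gl|\nabla\tau|^2\right)W''+\left(2Gl\nabla A\cdot\nabla\tau+A\,\cL\tau\right)W'-(\cL A)\,W .
\]
The three coefficients must vanish separately. For $A=1$ this is (\ref{iso}) with $k=0$, and the velocity follows from (\ref{YZ}). This proves (a).

In (b), multiply $\cL A=0$ by $w_N^2A$, with $w_N$ as above. We get
\[
\iint l\,w_N^2|\nabla A|^2\le4\iint l\,A^2|\nabla w_N|^2\to0 .
\]
So $A$ is constant, and $\tau$ is equiareal in the whole plane by (a). The integral curves of $\be_\pm$ now exist for all positive and negative arclengths, and (\ref{ricc}) forces $\kappa_\pm=0$. By (\ref{hencky}), $\vartheta$ and $\lambda$ are constant. Hence $\nabla\tau$ and $l$ are constant.
\end{proof}

In one dimension, a pulse of constant amplitude and shape requires a flat bottom. In two dimensions, part (a) gives a family of such seabeds with two arbitrary functions, because the spreading of the rays can exactly balance the shoaling.

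Theorem~\ref{th:coast} also extends the known non-reflecting profiles to curved coasts. The following waves solve (\ref{epd}) for an arbitrary smooth $W$, and the corresponding seabed (\ref{explicit}) exists exactly under the stated condition:
\[
\begin{array}{llll}
\nu=0,\quad & k=0,\quad & \zeta=W(t\pm\tau), & |m'|\le2\kappa m,\\[2pt]
\nu=4/3,\quad & k=2, & \zeta=W(t\pm\tau)/\tau, & |m'|\le\frac23\kappa m,\\[2pt]
\nu=4, & k=-2,\quad & \zeta=W(t\pm\tau)\mp\tau W'(t\pm\tau),\quad & |m'|\le2\kappa m .
\end{array}
\]
For a straight coast the last two lines are the solutions of \cite{dps} and \cite{quartic}. For $\nu=4/3$ the combination $[W(t+\tau)-W(t-\tau)]/\tau$ is bounded at the shore. It describes a pulse which reaches a convex island of any shape without reflection on the way, and which produces the run-up $2W'(t)$ along the whole coast.

\section{Summary and Outlook}

We classified the rigid seabeds which carry non-degenerate self-similar long waves, and gave the height and the velocity for all exponents. When the similarity variable vanishes simply on the coast, the coast must be a single convex curve and must satisfy (\ref{crit}). This condition is also sufficient, and the coast then determines the seabed through (\ref{explicit}). For an island with a beach the seabed levels off far from the shore. Above it, the mean run-up of every wave is known exactly, and the front averages of localized waves approach a self-similar solution. The same construction gives non-reflecting waves along convex coasts, whereas an endless sea of bounded depth carries a bounded undistorted pulse only if it is flat.

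The results concern linear waves without rotation above a bed which does not move. For a general wave, Theorem~\ref{th:island} determines the average along each front but not the variation along it, which includes the edge waves. That variation, and the nonlinear run-up on these islands, remain to be studied.

\section{Data Availability}

All results are analytic, and no numerical data were produced.

\begin{thebibliography}{99}

\bibitem{stoker} J. J. Stoker, \emph{Water Waves} (Interscience, New York, 1957).

\bibitem{mei} C. C. Mei, \emph{The Applied Dynamics of Ocean Surface Waves} (World Scientific, Singapore, 1989).

\bibitem{cg} G. F. Carrier and H. P. Greenspan, J. Fluid Mech. \textbf{4}, 97 (1958).

\bibitem{synolakis} C. E. Synolakis, J. Fluid Mech. \textbf{185}, 523 (1987).

\bibitem{kanoglu} U. K\^ano\u{g}lu and C. E. Synolakis, J. Fluid Mech. \textbf{374}, 1 (1998).

\bibitem{dnt} S. Yu. Dobrokhotov, V. E. Nazaikinskii and B. Tirozzi, Russ. J. Math. Phys. \textbf{20}, 389 (2013).

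\bibitem{dps} I. Didenkulova, E. Pelinovsky and T. Soomere, J. Geophys. Res. \textbf{114}, C07006 (2009); arXiv:0804.4369.

\bibitem{quartic} I. Didenkulova and E. Pelinovsky, Proc. Estonian Acad. Sci. \textbf{59}, 166 (2010).

\bibitem{grimshaw} R. Grimshaw, D. Pelinovsky and E. Pelinovsky, Wave Motion \textbf{47}, 496 (2010).

\bibitem{melnikov} I. Melnikov and E. Pelinovsky, Mathematics \textbf{11}, 3309 (2023).

\bibitem{egu} I. Didenkulova, E. Didenkulova and E. Pelinovsky, \emph{Non-reflecting cylindrical wave propagation in the ocean of changing depth}, EGU General Assembly, EGU25-12478 (2025).

\bibitem{churilov} S. Churilov, arXiv:2605.01751 (2026).

\bibitem{gungor} F. G\"ung\"or, C. \"Ozemir and P. J. Torres, arXiv:2610.34129 (2026).

\bibitem{park} Y. S. Park, arXiv:2609.26253 (2026).

\bibitem{kaptsov} O. V. Kaptsov, arXiv:2410.13197 (2024).

\bibitem{bpm} I. F. Barna, M. A. Pocsai and L. M\'aty\'as, \emph{Time-dependent analytic solutions for water waves above sea of varying depths}, arXiv:2202.06314 (2022).

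\bibitem{sedov} L. I. Sedov, \emph{Similarity and Dimensional Methods in Mechanics} (Academic Press, New York, 1959).

\bibitem{ck} P. A. Clarkson and M. D. Kruskal, J. Math. Phys. \textbf{30}, 2201 (1989).

\bibitem{friedlander} F. G. Friedlander, Proc. Cambridge Philos. Soc. \textbf{43}, 360 (1947).

\bibitem{putland} G. R. Putland, J. Audio Eng. Soc. \textbf{41}, 435 (1993).

\bibitem{sadowsky} M. A. Sadowsky, J. Appl. Mech. \textbf{8}, A74 (1941).

\bibitem{hm} A. Hlav\'a\v{c} and M. Marvan, arXiv:1206.0321 (2012).

\bibitem{hencky} H. Hencky, Z. Angew. Math. Mech. \textbf{3}, 241 (1923).

\bibitem{cs} C. Carath\'eodory and E. Schmidt, Z. Angew. Math. Mech. \textbf{3}, 468 (1923).

\bibitem{hill} R. Hill, \emph{The Mathematical Theory of Plasticity} (Clarendon Press, Oxford, 1950).

\bibitem{gevirtz} J. Gevirtz, Ann. Acad. Sci. Fenn. Math. \textbf{25}, 187 (2000); Int. J. Math. Math. Sci. \textbf{2003}, no.~12, 739 (2003).

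\bibitem{lax} P. D. Lax, J. Math. Phys. \textbf{5}, 611 (1964).

\bibitem{nist} F. W. J. Olver \emph{et al.} (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Sec.~15.10.

\bibitem{docarmo} M. P. do Carmo, \emph{Riemannian Geometry} (Birkh\"auser, Boston, 1992), Chap.~7.

\bibitem{ch} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol.~II (Interscience, New York, 1962).

\end{thebibliography}

\end{document}
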